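\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{\mathrm i}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{Quasi-periodic asymptotics for discrete NLS with potential:\\ any number of eigenvalues and the optimal power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $l^2$-small solutions of $\im u_t=(-\Delta+V)u\pm|u|^{2p}u$ on $\Z$.
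For each integer $p\ge3$ and an open dense set of potentials, with any number of eigenvalues, every small solution is asymptotic to the sum of a free wave and a quasi-periodic solution with at most two modes.
For these potentials this proves a conjecture of Maeda, and we show that some potentials have to be excluded.
For two eigenvalues we obtain the decomposition for all real $p\geq 3$, assuming only that there are no resonances at the edges of the continuous spectrum; no Fermi Golden Rule is needed.
For $1\le p<3$ the decomposition fails, because there are travelling waves of arbitrarily small mass.
\end{abstract}

\section{Introduction}

Our subject is the behavior as $t\to\infty$ of $l^2$-small solutions of the discrete nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{dnls}
\im\partial_tu=Hu+f(u),\qquad f(u)=\varsigma|u|^{2p}u,\qquad u:\R\times\Z\to\C .
\end{equation}
Here $\varsigma=\pm1$, $p\ge1$, $H=-\Delta+V$ and $(\Delta u)(n)=u(n+1)-2u(n)+u(n-1)$.
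The potential lies in the Banach space $l^{1,1}$ of real sequences with $\sum(1+|n|)|V(n)|<\infty$.
The essential spectrum of $H$ is $[0,4]$.
There are finitely many eigenvalues $e_1<\dots<e_N$, all simple and outside $[0,4]$, with real normalized eigenfunctions $\phi_j$.
We call $H$ \emph{generic} if neither $Hu=0$ nor $Hu=4u$ has a nonzero bounded solution.
A pair $\{i,j\}$ of distinct indices is \emph{nonresonant} if
\begin{equation}\label{nonres}
e_i+n(e_j-e_i)\notin[0,4]\quad\text{for all }n\in\Z,
\end{equation}
and \emph{resonant} otherwise.

For NLS on $\R^3$, combinations of the eigenvalues always reach the continuous spectrum.
Under a nondegeneracy hypothesis, the Fermi Golden Rule (FGR), the resulting radiation leaves only one mode alive \cite{CM1,SW,TY}.
Maeda \cite{M1} found that the lattice is different.
If $p=3$, $H$ is generic, $N=2$ and \eqref{nonres} holds, there is a family of quasi-periodic solutions close to $z_1\phi_1+z_2\phi_2$, and every small solution splits into one of them and a free wave.
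In \cite{M2} he treated a resonant pair under FGR.
Both papers leave $N\geq3$ open and conjecture that there are no quasi-periodic solutions with three modes.
Here we remove FGR for $N=2$, treat all $N$ for an open dense set of potentials, and show that $p\geq3$ is necessary.

The following notation is used throughout.
\begin{itemize}
\item $(u,v)=\sum_nu(n)\overline{v(n)}$, $P_d=\sum_j(\cdot,\phi_j)\phi_j$ and $P_c=1-P_d$. The indicator function of the site $n$ is $\delta_n$.
\item For $a\in\R$, $l_e^a$ is the space with norm $\|e^{a|n|}u\|_{l^2}$.
\item $A\lesssim B$ means $A\le CB$ for a constant $C$, and $A\sim B$ means $A\lesssim B\lesssim A$.
\item $e=(e_1,\dots,e_N)$. Products of vectors are taken componentwise, so that $e^{\im\theta}z=(e^{\im\theta_j}z_j)_j$ for $\theta\in\R^N$, $z\in\C^N$. A set or a function is \emph{invariant} if all these rotations preserve it.
\item $\mathcal Z_0$ is the set of $z\in\C^N$ whose support has at most one element or is a nonresonant pair.
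\end{itemize}

We work under either of two assumptions.
\begin{itemize}
\item[(A)] $p\ge3$ is real, $H$ is generic and $N\le2$. If $N=2$, then $e_1+n(e_2-e_1)\notin\{0,4\}$ for all $n\in\Z$.
\item[(B)] $p\ge3$ is an integer and $V$ belongs to the set $\mathcal G_p$ of Definition \ref{def:G}.
\end{itemize}
Thus (A) replaces the interval in \eqref{nonres} by its two endpoints.
In (B) the number $N$ is arbitrary, and $\mathcal G_p$ is open and dense by Theorem \ref{thm:3} below.
We begin with the quasi-periodic solutions.

\begin{theorem}\label{thm:1}
Assume {\rm(A)} or {\rm(B)}. There are $a>0$, a ball $B\subset\C^N$ centered at $0$, a map $\Psi\in C^2(B;l_e^a)$, an invariant map $\omega\in C^2(B;\R^N)$ and an invariant relatively closed set $\mathcal Z\subset B$ such that
\begin{equation}\label{size}
\Big\|\Psi(z)-\sum_jz_j\phi_j\Big\|_{l_e^a}\lesssim|z|^{2p+1},\qquad|\omega(z)-e|\lesssim|z|^{2p},
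\end{equation}
and $\Psi(e^{-\im t\omega(z)}z)$ solves \eqref{dnls} for every $z\in\mathcal Z$.
We have $\mathcal Z\supset\mathcal Z_0\cap B$, with equality under {\rm(B)}.
\end{theorem}

The main result says that these solutions and free waves describe all small solutions.

\begin{theorem}\label{thm:2}
Assume {\rm(A)} or {\rm(B)}. There is $\epsilon_0>0$ such that for every solution of \eqref{dnls} with $\|u(0)\|_{l^2}<\epsilon_0$ there are $z\in C^1([0,\infty);B)$, $\rho_+\in\mathcal Z\cap[0,\infty)^N$ and $v_+\in l^2$ with
\[
\lim_{t\to\infty}\|u(t)-\Psi(z(t))-e^{\im t\Delta}v_+\|_{l^2}=0,\qquad\lim_{t\to\infty}|z_j(t)|=\rho_{+,j}\quad(1\le j\le N).
\]
Moreover $|\rho_+|+\|v_+\|_{l^2}\lesssim\|u(0)\|_{l^2}$.
\end{theorem}

\begin{theorem}\label{thm:3}
For every integer $p\ge3$, the set $\mathcal G_p$ is open and dense in $l^{1,1}$.
\end{theorem}

The conjecture of \cite{M1,M2} follows for an open dense set of potentials.

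\begin{corollary}\label{cor}
Assume {\rm(A)} or {\rm(B)}. Every solution of norm less than $\epsilon_0$ which is almost periodic with values in $l^2$ equals $\Psi(e^{-\im t\omega(z)}z)$ for some $z\in\mathcal Z$.
Under {\rm(B)} it is therefore zero, a nonlinear bound state, or a two-mode solution attached to a nonresonant pair.
\end{corollary}

Some potentials must be excluded from this statement.

\begin{proposition}\label{prop:three}
Let $p=3$ and $\varsigma=1$. There are a finitely supported $V$, with $H$ generic and $N=3$, and numbers $x_1,x_2,x_3>0$ such that for all small $\epsilon>0$, \eqref{dnls} has a quasi-periodic solution satisfying
\[
\sup_t\Big\|u(t)-\epsilon\sum_{j=1}^3x_je^{-\im(e_j+\epsilon^6)t}\phi_j\Big\|_{l^2}\lesssim\epsilon^7 .
\]
\end{proposition}

The condition $p\ge3$ enters \cite{CT,KPS,M1,M2} through the Strichartz estimates. Our last theorem shows that it is a property of the equation.

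\begin{theorem}\label{thm:4}
Let $1\le p<3$ and $\epsilon_0>0$.
\begin{itemize}
\item[\rm(i)] If $V=0$, then \eqref{dnls} has a solution $u(t,n)=e^{-\im\mu t}\varphi(n-ct)$ with $\mu\in\R$, $c>1$, $\varphi\in C^1(\R)$ exponentially decaying, and $0<\|u(0)\|_{l^2}<\epsilon_0$.
\item[\rm(ii)] If $V$ decays exponentially, then \eqref{dnls} has a solution with $\|u(0)\|_{l^2}<\epsilon_0$ and
$\liminf_{t\to\infty}\sup_{n\ge t}|u(t,n)|>0$.
\end{itemize}
\end{theorem}

Free waves tend to $0$ in $l^\infty$, so the solution in (ii) does not satisfy the conclusion of Theorem \ref{thm:2}.
Exponentially decaying potentials are dense. Hence, for a positive integer $p$, that conclusion holds on an open dense set of potentials if and only if $p\geq3$.

\begin{remark}
For $V=0$, $\varsigma=-1$ and $p\ge2$, Weinstein \cite{W} showed that ground states exist only above a positive mass threshold. He conjectured that every solution below the threshold tends to $0$ in $l^q$ for $q>2$.
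Theorem \ref{thm:4}(i) disproves this on $\Z$ for $2\le p<3$.
The conjecture is asserted for $p\ge2$ in \cite{He}; for $l^2$ data on $\Z$ and $p<3$, that assertion is incompatible with our theorem.
\end{remark}

\begin{remark}
We do not determine the asymptotics for every potential.
Nongeneric $H$, the case $e_1+n(e_2-e_1)\in\{0,4\}$, and the case $N\ge3$ with $p$ not an integer or $V\notin\mathcal G_p$ are not covered.
For a resonant pair under (A) alone, $\mathcal Z$ is given as the zero set of finitely many functions, and we do not claim that it reduces to $\mathcal Z_0\cap B$.
\end{remark}

Let us place these results among earlier ones.
For $V=0$ and $p\ge3$, small solutions scatter by Stefanov--Kevrekidis \cite{SK}.
The case $N=1$ is due to Cuccagna--Tarulli \cite{CT} and Kevrekidis--Pelinovsky--Stefanov \cite{KPS}.
Mizumachi--Pelinovsky \cite{MP} reach some $p<3$ for data that are small in a weighted space.
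The closest works are \cite{M1,M2}, where $N=2$ and the nonlinearity is a polynomial.
The role of FGR in destroying quasi-periodic solutions goes back to Sigal \cite{Si}, and FGR is a hypothesis in \cite{CM1,M2,SW,TY}.
Under (A) we do without it, and Theorem \ref{thm:3} proves the form of it used in (B) for most $V$, with the nonlinearity fixed.

For Theorem \ref{thm:1} we start from the Fourier ansatz of \cite{M1}.
When a frequency lies in $(0,4)$, we solve the corresponding equation only up to an error $d_m(z)$ supported on two sites.
Replacing normal forms by an approximate solution with resonant errors is the refined profile method of Cuccagna--Maeda \cite{CM2}.
The new point is to keep the exact errors instead of their leading Taylor coefficients.
Conservation of mass forces $d_m(z(t))$ to be square integrable in time, however degenerate $d_m$ is, and the common zeros of the $d_m$ give exact solutions.
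For Theorem \ref{thm:3} we differentiate the leading coefficients of $d_m$ with respect to $V(n)$ for large $n$.

The waves of Theorem \ref{thm:4} have frequency near the inflection point $\pi/2$ of the dispersion relation, where DNLS is close to a third order NLS; see Pelinovsky--Rothos \cite{PR}.
For that equation, waves with two humps whose oscillatory tails cancel were found by formal asymptotics and numerics \cite{CA,YA}.
A related mechanism for Hamiltonian ODEs is due to Mielke--Holmes--O'Reilly \cite{MHO}.
We carry out this idea on the lattice, by an argument that needs no lower bound for the tails.

Section \ref{sec:exist} constructs $\Psi$.
Sections \ref{sec:coord} and \ref{sec:lin} contain the coordinate and the linear estimates, which are combined in Section \ref{sec:main} to prove Theorem \ref{thm:2}.
Sections \ref{sec:gen} and \ref{sec:tw} prove Theorems \ref{thm:3} and \ref{thm:4}.
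Lemma \ref{lem:S} and Proposition \ref{prop:three} are proved in the appendices.

\section{Proof of Theorem \ref{thm:1}}\label{sec:exist}

For $\tau\in\R\setminus\{0,4\}$ let $D_\tau=\{0\}$ if $\tau\notin\sigma(H)$, $D_\tau=\C\phi_j$ if $\tau=e_j$, and $D_\tau=\C\delta_0+\C\delta_1$ if $0<\tau<4$.

\begin{lemma}\label{lem:S}
Let $\tau\in\R\setminus\{0,4\}$. For small $a>0$ there are unique bounded operators $S_\tau,\Pi_\tau$ on $l_e^a$ such that
\[
h=(H-\tau)S_\tau h+\Pi_\tau h,\qquad\Pi_\tau h\in D_\tau,
\]
and $S_\tau h\perp\phi_j$ if $\tau=e_j$. They commute with complex conjugation.
For large $|\tau|$ every $a\le1$ is allowed and $\|S_\tau\|\lesssim|\tau|^{-1}$.
\end{lemma}

Let $\mathbf M=\{m\in\Z^N:\sum m_j=1\}$, $|m|=\sum|m_j|$ and $\tau_m=m\cdot e$. The unit vectors are written $\mathbf e_j$. For an integer $K\ge2$ put
\[
\Lambda_K=\{m\in\mathbf M:\ |m_j|\ge K\text{ for at most two indices }j\}.
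\]
If $m\in\Lambda_K$ and $m_i,m_j$ are its two entries of largest modulus, then $m_i+m_j=O(K)$ and $\tau_m=m_i(e_i-e_j)+O(K)$. Hence, locally uniformly in $e$,
\begin{equation}\label{growth}
|m|\lesssim1+|\tau_m|\qquad(m\in\Lambda_K).
\end{equation}
Consequently the following condition on $e$ is open.
\begin{itemize}
\item[(N$_K$)] For $m\in\Lambda_K$ we have $\tau_m\notin\{0,4\}$, and those $\tau_m$ which lie in $\sigma(H)$ are pairwise distinct.
\end{itemize}
It holds if $1,e_1,\dots,e_N$ are rationally independent. It also holds under (A), where $\Lambda_K=\mathbf M$.

To define $\mathcal G_p$, let $p$ be an integer. For a pair of multi-indices $\alpha=(\mu,\nu)$ write
\[
z^\alpha=z^\mu\bar z^\nu,\quad m(\alpha)=\mu-\nu,\quad[\alpha]=\mu+\nu,\quad|\alpha|=|\mu|+|\nu|,\quad\tau_\alpha=\tau_{m(\alpha)} .
\]
We call $\alpha$ \emph{admissible} if $|\mu|=|\nu|+1$, $p$ divides $|\nu|$, and $\sum_j\min(\mu_j,\nu_j)<p$.
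Let $I=(|z_j|^2)_j$, and for $m\in\mathbf M$ let $z^m=\prod_{m_j>0}z_j^{m_j}\prod_{m_j<0}\bar z_j^{-m_j}$.
The admissible monomials with $m(\alpha)=m$ are the $z^mI^k$ with $|k|=\kappa_m$, where $\kappa_m\in\{0,\dots,p-1\}$ is congruent to $-(|m|-1)/2$ modulo $p$.

Let $P_\alpha(X)$ be the coefficient of $z^\alpha$ in
\[
\varsigma\Big(\sum_\beta X_\beta z^\beta\Big)^{p+1}\Big(\sum_\beta X_\beta\overline{z^\beta}\Big)^p,
\]
where $\beta$ runs over admissible pairs.
The polynomial $\varsigma P_\alpha$ has nonnegative coefficients, and each of its monomials $X_{\beta_1}\cdots X_{\beta_{2p+1}}$ satisfies $\sum[\beta_i]=[\alpha]$.
Under (N$_K$) we define real sequences $\phi_\alpha,\Gamma_\alpha$ for admissible $\alpha$ with $|\alpha|<K$, by induction on $|\alpha|$.
If $z^\alpha=z_j$, then $\phi_\alpha=\phi_j$ and $\Gamma_\alpha=0$. Otherwise $\phi_\alpha=-S_{\tau_\alpha}P_\alpha(\phi)$ and $\Gamma_\alpha=\Pi_{\tau_\alpha}P_\alpha(\phi)$. Thus
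\begin{equation}\label{rec}
(H-\tau_\alpha)\phi_\alpha+P_\alpha(\phi)=\Gamma_\alpha,
\end{equation}
and $\Gamma_\alpha=0$ unless $\tau_\alpha\in(0,4)$. If $\tau_m\in(0,4)$ and $|m|+2\kappa_m<K$, define $\Gamma_m$ by
\[
z^m\Gamma_m(I)=\sum_{m(\alpha)=m}\Gamma_\alpha z^\alpha .
\]
This is a homogeneous polynomial of degree $\kappa_m$ with values in $\R\delta_0+\R\delta_1\simeq\R^2$.

\begin{definition}\label{def:G}
$\mathcal G_p$ is the set of $V\in l^{1,1}$ such that $H$ is generic and, for some $K$, both (N$_K$) and the following condition hold.
\begin{itemize}
\item[(F$_K$)] Whenever $J\subset\{1,\dots,N\}$ is a resonant pair or has three elements, there is $m\in\mathbf M$ with support $J$, $\tau_m\in(0,4)$ and $|m|+2\kappa_m<K$, such that $\Gamma_m(I)\ne0$ for all nonzero $I\in[0,\infty)^N$ supported in $J$. If $J$ has three elements, we also require $\kappa_m=0$.
\end{itemize}
\end{definition}

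From now on assume (A) or (B), fix $K$, and write $\Lambda=\Lambda_K$. The set $\mathbf R=\{m\in\Lambda:0<\tau_m<4\}$ is finite.

\begin{proposition}\label{prop:profile}
There are $a$, $B$ and $C^2$ maps $\Psi:B\to l^a_e$, $\omega:B\to\R^N$ and $d_m:B\to\C\delta_0+\C\delta_1$ $(m\in\mathbf R)$ with the following properties.
The map $\omega$ is invariant, \eqref{size} holds, $\Psi(e^{\im s}z)=e^{\im s}\Psi(z)$ for $s\in\R$, and
\begin{equation}\label{dm}
d_m(e^{\im\theta}z)=e^{\im m\cdot\theta}d_m(z),\qquad|d(z)|:=\sum_{m\in\mathbf R}\|d_m(z)\|_{l^2}\lesssim|z|^{2p+1}.
\end{equation}
Moreover,
\begin{equation}\label{profile}
H\Psi+f(\Psi)-\im D\Psi(z)[-\im\omega z]=\sum_{m\in\mathbf R}d_m+\mathcal R,\qquad\|\mathcal R(z)\|_{l_e^a}\lesssim|z||d(z)| .
\end{equation}
Under {\rm(B)}, for each $m$ occurring in {\rm(F$_K$)},
\begin{equation}\label{lead}
d_m(z)=z^m\big(\Gamma_m(I)+O(|z|^{2\kappa_m+1})\big).
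\end{equation}
\end{proposition}

\begin{proof}
We may assume $N\ge1$. By \eqref{growth} and Lemma \ref{lem:S}, we can fix $a$ so that $\phi_j\in l_e^a$ and $\|S_{\tau_m}\|\lesssim|m|^{-1}$ for all $m\in\Lambda$.
Let $\mathcal H$ be the space of $U(\theta)=\sum_{m\in\mathbf M}U_me^{\im m\cdot\theta}$ in the Sobolev space $H^N(\T^N;l_e^a)$.
Composition with a $C^{N+k}$ function is a $C^k$ map of $H^N(\T^N)$, and $f$ acts site by site and commutes with multiplication by $e^{\im s}$.
So $f:\mathcal H\to\mathcal H$ is $C^4$ under (A), where $f\in C^6(\C)$, and $C^\infty$ under (B).
By homogeneity, $\|f(U)\|\lesssim\|U\|^{2p+1}$ and $\|Df(U)\|\lesssim\|U\|^{2p}$.

\emph{Step 1: prescribed frequencies.}
For small $z\in\C^N$ and $\varpi\in\R^N$ we seek $U=\sum_jz_je^{\im\theta_j}\phi_j+v$, where $v\in\mathcal H$ has Fourier support in $\Lambda$ and
\begin{equation}\label{fix}
v_m=S_{\tau_m}\big((m\cdot\varpi)v_m-f(U)_m\big),\qquad m\in\Lambda .
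\end{equation}
The right side is as smooth in $(z,\varpi,v)$ as $f$ is on $\mathcal H$, and its derivative at the origin vanishes.
The implicit function theorem gives a unique small solution. It satisfies $\|v\|_{\mathcal H}\lesssim|z|^{2p+1}$, and \eqref{fix} shows that $\partial_{\theta_j} v\in\mathcal H$. By uniqueness,
\begin{equation}\label{sym}
U(e^{\im\vartheta}z,\varpi;\theta)=U(z,\varpi;\theta+\vartheta),\qquad U(\bar z,\varpi;\theta)=\overline{U(z,\varpi;-\theta)} .
\end{equation}

\emph{Step 2: choice of the frequencies.}
Let $c_j(z,\varpi)=(f(U)_{\mathbf e_j},\phi_j)$. By \eqref{sym}, $c_j(e^{\im\vartheta}z,\varpi)=e^{\im\vartheta_j}c_j(z,\varpi)$, and $c_j$ is real for real $z$.
Hence $c_j=z_j\tilde c_j$ with $\tilde c_j$ real and invariant. In polar coordinates one checks that
\[
\tilde c_j(z,\varpi)=2\int_0^1(\partial_{z_j}c_j)(z_1,\dots,tz_j,\dots,z_N,\varpi)\,t\,dt,
\]
where $\partial_{z_j}$ is the Wirtinger derivative.
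So $\tilde c_j$ is $C^3$, smooth under (B), and $O(|z|^{2p})$.
The implicit function theorem gives an invariant solution $\varpi(z)=O(|z|^{2p})$ of $\varpi_j=\tilde c_j(z,\varpi)$, $1\le j\le N$. With this value of $\varpi$, set
\[
\omega=e+\varpi,\qquad\Psi=U|_{\theta=0},\qquad d_m=\Pi_{\tau_m}\big(f(U)_m-(m\cdot\varpi)v_m\big)\quad(m\in\mathbf R).
\]
By \eqref{sym}, $\im D\Psi(z)[-\im\omega z]=\sum_m(m\cdot\omega)U_m$.
By \eqref{fix} and (N$_K$), for $m\in\Lambda$ the expression $(H-m\cdot\omega)U_m+f(U)_m$ equals $d_m$ if $m\in\mathbf R$, equals $(c_j-\varpi_jz_j)\phi_j=0$ if $m=\mathbf e_j$, and vanishes otherwise.
This gives \eqref{size}, \eqref{dm} and the identity in \eqref{profile}, with $\mathcal R=\sum_{m\notin\Lambda}f(U)_m$.
Under (A) we have $\mathcal R=0$, and the proof is complete.

\emph{Step 3: the remainder under {\rm(B)}.}
If a smooth function satisfies $F(e^{\im\theta}z)=e^{\im m\cdot\theta}F(z)$, then its derivatives in $z_j,\bar z_j$ of order less than $|m_j|$ vanish on $\{z_j=0\}$.
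Thus for real $z$ it is $z^m$ times a smooth function, whose Taylor series is a series in $I$.
This applies to $U_m$, $f(U)_m$ and $d_m$.

The Taylor series of $\varpi$ lies in the ideal generated by the $I^k$ with $|k|=p$.
Modulo this ideal our equations read $v_m=-S_{\tau_m}f(U)_m$ and $d_m=\Pi_{\tau_m}f(U)_m$.
By induction on the degree, the terms of degree less than $K$ in the series of $\Psi$ and $d_m$ are, modulo the ideal, $\sum\phi_\alpha z^\alpha$ and $\sum_{m(\alpha)=m}\Gamma_\alpha z^\alpha$.
Since $\kappa_m<p$, this proves \eqref{lead}.
By \eqref{lead} and (F$_K$), after shrinking $B$, every set $J$ with three elements satisfies
\begin{equation}\label{triple}
\min_{j\in J}|z_j|^{K-1}\lesssim|d(z)| .
\end{equation}
Assign to each $m\in\mathbf M\setminus\Lambda$ such a set $J$ with $|m_j|\ge K$ for $j\in J$, and split $\mathcal R=\sum_J\mathcal R_J$ accordingly.
Fourier projections and evaluation at $\theta=0$ are bounded on $\mathcal H$. So $\mathcal R_J$ is smooth, and its derivatives in $z_j,\bar z_j$ of order less than $K$ vanish on $\{z_j=0\}$ for each $j\in J$.
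Taylor's formula gives $\|\mathcal R_J\|_{l_e^a}\lesssim\min_{j\in J}|z_j|^K\lesssim|z||d(z)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $\mathcal Z=\{z\in B:|d(z)|=0\}$. This set is closed in $B$ and invariant, and by \eqref{profile} its points give solutions of \eqref{dnls}.
The function $d_m$ vanishes at $z$ unless the support of $m$ is contained in that of $z$. For $z\in\mathcal Z_0$ there is no such $m\in\mathbf R$, so $\mathcal Z_0\cap B\subset\mathcal Z$.
Under (B), \eqref{triple} shows that a point of $\mathcal Z$ has at most two nonzero coordinates. For $B$ small, \eqref{lead} and (F$_K$) show that its support is not a resonant pair.
\end{proof}

\section{Coordinate}\label{sec:coord}

Equation \eqref{dnls} is an ODE in $l^2$ which conserves
\[
M(u)=\|u\|_{l^2}^2,\qquad E(u)=(Hu,u)+\frac{\varsigma}{p+1}\|u\|_{l^{2p+2}}^{2p+2}.
\]
In particular its solutions are global. Let $\epsilon=\|u(0)\|_{l^2}$ be small.
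The map $z\mapsto P_d\Psi(z)$ is a local diffeomorphism from $\C^N$ to $P_dl^2$ at $0$. So for all $t$ we can write
\begin{equation}\label{dec}
u=\Psi(z)+\eta,\qquad P_d\eta=0,\qquad|z|+\|\eta\|_{l^2}\lesssim\epsilon,
\end{equation}
with $z,\eta$ of class $C^1$. Put $Y=\dot z+\im\omega(z)z$. By \eqref{profile},
\begin{equation}\label{both}
\im\partial_t\eta+\im D\Psi(z)Y=H\eta+\sum_{m\in\mathbf R}d_m(z)+\mathcal R(z)+f(\Psi+\eta)-f(\Psi).
\end{equation}
Since $p\ge3$, we can split $f(\Psi+\eta)-f(\Psi)=G+F_2$ with $|G|\lesssim|\Psi|^6|\eta|$ and $|F_2|\lesssim|\eta|^7$. Applying $P_d$ to \eqref{both} gives
\begin{equation}\label{Y}
|Y|\lesssim\epsilon^6\|\eta\|_{l_e^{-a}}+|d(z)| .
\end{equation}
Applying $P_c$, and using $P_cD\Psi(0)=0$, we obtain
\begin{equation}\label{eta}
\im\partial_t\eta=H\eta+P_c\Big(\sum_{m\in\mathbf R}d_m(z)+F_1+F_2\Big),
\end{equation}
where $F_1=G+\mathcal R-\im(D\Psi(z)-D\Psi(0))Y$. Hence
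\begin{equation}\label{F}
\|F_1\|_{l_e^a}\lesssim\epsilon\big(\|\eta\|_{l_e^{-a}}+|d(z)|\big),\qquad\|F_2\|_{l^2}\lesssim\epsilon\|\eta\|_{l^\infty}^6 .
\end{equation}
Finally, \eqref{dm} gives $\frac d{dt}d_m(z)=-\im(m\cdot\omega)d_m(z)+Dd_m(z)Y$ and $Dd_m(0)=0$. Therefore
\begin{equation}\label{osc}
\Big\|\Big(\frac d{dt}+\im\tau_m\Big)d_m(z)\Big\|_{l^2}\lesssim\epsilon\big(\|\eta\|_{l_e^{-a}}+|d(z)|\big).
\end{equation}

\section{Linear estimates}\label{sec:lin}

In this section $V\in l^{1,1}$ and $H$ is generic. Constants do not depend on the time interval.
Parts (i) and (ii) of the next lemma follow from \cite[Theorem 1.3, Lemmas 3.1 and 3.3--3.5]{CT} and Minkowski's inequality. Part (iii) is the completeness of the wave operators for the trace class perturbation $V$; see the proof of \cite[Lemma 4.4]{CT}.

\begin{lemma}\label{lem:CT}
{\rm(i)} $\|e^{-\im tH}P_c\|_{l^1\to l^\infty}\lesssim(1+|t|)^{-1/3}$.

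{\rm(ii)} Let $a>0$. If $\eta=P_c\eta$ solves $\im\partial_t\eta=H\eta+P_c(F_1+F_2)$ on $[t_0,t_1]$, then
\[
\|\eta\|_{L^\infty l^2\cap L^6l^\infty\cap L^2l_e^{-a}}\lesssim\|\eta(t_0)\|_{l^2}+\|F_1\|_{L^2l_e^a}+\|F_2\|_{L^1l^2}.
\]

{\rm(iii)} For $\eta_+\in P_cl^2$ there is $v_+\in l^2$ with $\|e^{-\im tH}\eta_+-e^{\im t\Delta}v_+\|_{l^2}\to0$ as $t\to\infty$.
\end{lemma}

We also need an estimate in the opposite direction, which bounds a source by the wave it emits.

\begin{lemma}\label{lem:obs}
Let $\tau_m\in(0,4)$, $m\in\mathbf R$, be finitely many distinct numbers, and let $b_m\in C^1([0,T];\C\delta_0+\C\delta_1)$. Put $b=\sum b_m$ and
\[
\mathcal E=\sum_m\big(\|b_m\|_{L^\infty l^2}+\|\dot b_m+\im\tau_mb_m\|_{L^2l^2}\big).
\]
Then
\[
\sum_m\|b_m\|_{L^2l^2}\lesssim\Big\|\int_0^Te^{\im sH}P_cb(s)\,ds\Big\|_{l^2}+\mathcal E .
\]
\end{lemma}

\begin{proof}
Write $\tilde b(\tau)=\int_0^Te^{\im s\tau}b(s)\,ds$. Choose disjoint compact intervals $I_m\subset(0,4)$ with $\tau_m$ in the interior of $I_m$.
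Integration by parts gives
\[
|\tau-\tau_m|\,\|\tilde b_m(\tau)\|\le2\|b_m\|_{L^\infty l^2}+\|(\dot b_m+\im\tau_mb_m)^\sim(\tau)\|,
\]
so $\|\tilde b_m\|_{L^2(\R\setminus I_m)}\lesssim\mathcal E$ by Plancherel's theorem.
On $I_m$ we write $\tilde b_m=\tilde b-\sum_{m'\ne m}\tilde b_{m'}$ and obtain
\[
\|b_m\|_{L^2l^2}\lesssim\|\tilde b\|_{L^2(I_m)}+\mathcal E.
\]
The eigenfunction expansion of $H$ (see \cite[Chapter 10]{T}) gives
\[
\Big\|\int_0^Te^{\im sH}P_cb(s)\,ds\Big\|_{l^2}^2=\int_0^4\sum_\pm|(\tilde b(\tau),\psi_\pm(\tau))|^2\varrho(\tau)\,d\tau .
\]
Here $\varrho$ is positive and continuous on $(0,4)$, and the Jost solutions $\psi_\pm(\tau)$ of $H\psi=\tau\psi$ are continuous in $\tau$ and linearly independent.
A solution is determined by its values at $0$ and $1$, so the restrictions of $\psi_\pm(\tau)$ to $\{0,1\}$ span $\C^2$.
The integrand is therefore $\gtrsim\|\tilde b(\tau)\|^2$ on each $I_m$.
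\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:main}

\begin{proposition}\label{prop:boot}
For small $\epsilon$, the decomposition \eqref{dec} satisfies, on $[0,\infty)$,
\[
\|\eta\|_{L^6l^\infty}+\|\eta\|_{L^2l_e^{-a}}+\big\||d(z)|\big\|_{L^2}\lesssim\epsilon .
\]
\end{proposition}

\begin{proof}
Let $X(T)$ be the left side with norms taken on $[0,T]$. By \eqref{F},
\[
\|F_1\|_{L^2l_e^a}+\|F_2\|_{L^1l^2}\lesssim\epsilon(X+X^6).
\]
By \eqref{dec}, $\eta(0)$ and $\eta(T)$ are $O(\epsilon)$ in $l^2$. Duhamel's formula for \eqref{eta} and Lemma \ref{lem:CT}(ii) therefore give
\[
\Big\|\int_0^Te^{\im sH}P_c\sum_md_m(z(s))\,ds\Big\|_{l^2}\lesssim\epsilon(1+X+X^6).
\]
Lemma \ref{lem:obs} and \eqref{osc} yield the same bound for $\||d(z)|\|_{L^2}$.
Applying Lemma \ref{lem:CT}(ii) to \eqref{eta}, we conclude that $X\lesssim\epsilon(1+X+X^6)$.
Since $X$ is continuous and $X(0)=0$, it follows that $X(T)\lesssim\epsilon$ for all $T$.
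\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Proposition \ref{prop:boot} and Lemma \ref{lem:CT}(ii), $e^{\im tH}\eta(t)$ converges in $l^2$ to some $\eta_+=O(\epsilon)$.
Part (iii) gives $v_+$ and the first limit. By part (i) and density, $\|\eta(t)\|_{l^\infty}\to0$.

The functions $d_m(z(t))$ are square integrable and have bounded derivatives, so they tend to $0$.
Hence every limit point $z_*$ of $z(t)$ lies in $\mathcal Z$.
Since $\Psi(z(t))$ is bounded in $l^a_e$ and $\eta(t)\to0$ in $l^\infty$, the conservation laws give
\begin{equation}\label{ME}
M(\Psi(z_*))=M(u(0))-\|\eta_+\|_{l^2}^2,\qquad E(\Psi(z_*))=E(u(0))-(H\eta_+,\eta_+).
\end{equation}
We claim that \eqref{ME} leaves finitely many possibilities for $(|z_{*,j}|)_j$.

Suppose $N\geq2$. Then $z_*$ is supported in some pair $\{i,j\}$.
Both $M\circ\Psi$ and $E\circ\Psi$ are constant on $\{e^{\im s}e^{-\im t\omega(z_*)}z_*:s,t\in\R\}$.
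As $\omega_i\ne\omega_j$, this set is the whole torus $\{e^{\im\theta}z_*\}$.
So in \eqref{ME} we may replace the two functions by their averages over rotations.
For real $r$ supported in $\{i,j\}$, these averages are
\[
r_i^2+r_j^2+A_1(r),\qquad e_ir_i^2+e_jr_j^2+A_2(r),
\]
where $A_k$ is $C^2$, even in each variable, and $D^2A_k(0)=0$.
Thus $|\partial_{r_l}A_k|\le o(1)|r_l|$ as $r\to0$, which means that $A_k$ has a small Lipschitz constant as a function of $(r_i^2,r_j^2)$.
Since $e_i\ne e_j$, the two averages determine $(r_i^2,r_j^2)$. This proves the claim. For $N=1$ the same argument applies with $M$ alone.

The set of limit points of the bounded continuous curve $(|z_j(t)|)_j$ is connected and finite. It is therefore a single point $\rho_+$, which lies in $\mathcal Z$ by invariance.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
An almost periodic solution has precompact range, while $e^{\im t\Delta}v_+$ has constant norm and tends weakly to $0$. So $v_+=0$.
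There are $t_n\to\infty$ with $u(t_n)\to u(0)$. Hence $u(0)=\Psi(z_*)$ for a limit point $z_*\in\mathcal Z$ of $z(t)$, and Theorem \ref{thm:1} identifies the solution.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:gen}

Put $\tau(\zeta)=2-\zeta-\zeta^{-1}$, so that $-\Delta\zeta^n=\tau(\zeta)\zeta^n$.
We recall some facts from scattering theory \cite{CT,T}.
The Wronskian of the Jost solutions at energy $\tau(\zeta)$, multiplied by $\zeta$, is holomorphic in the unit disc and continuous on its closure, and in the supremum norm it depends continuously on $V\in l^{1,1}$.
Its zeros in the open disc are simple and correspond to the eigenvalues. On the circle it can vanish only at $\pm1$, and $H$ is generic exactly when it does not.

By Rouch\'e's theorem, the set $\mathcal O_N$ of potentials for which $H$ is generic with $N$ eigenvalues is open.
For finitely supported $V$, the values of the Wronskian at $\pm1$ are nonzero polynomials in the $V(n)$. Hence $\bigcup_N\mathcal O_N$ is dense.

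By Lemma \ref{lem:S} and the implicit function theorem, $e_j$ and $\phi_j\in l_e^a$ are locally smooth functions of $V\in\mathcal O_N$, and $\partial e_j/\partial V(n)=\phi_j(n)^2$.
Under (N$_K$), the operators $S_{\tau_m},\Pi_{\tau_m}$ are obtained by inverting operators which depend smoothly on $V$. So $\phi_\alpha$ and $\Gamma_\alpha$ are smooth in $V$.
The set of resonant pairs is locally constant under (N$_K$).
It follows that $\mathcal G_p$ is open. The rest of the section proves density.

For admissible pairs, write $\beta\prec\alpha$ if $[\beta]\le[\alpha]$ componentwise and $|\beta|<|\alpha|$. Write $\beta\preceq\alpha$ if $\beta\prec\alpha$ or $\beta=\alpha$.
Fix $\alpha$ with $|\alpha|>1$. We define rational functions of $(\zeta,w)\in\C^N\times\C$, reading $\tau_\beta$ as $\sum_jm(\beta)_j\tau(\zeta_j)$.
Let $A_\beta=1$ if $|\beta|=1$, let $B_\alpha=1$, and for the other $\beta\preceq\alpha$ let
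\begin{equation}\label{AB}
A_\beta=\frac{P_\beta(A)}{\tau_\beta-\tau(\zeta^{[\beta]})},\qquad
B_\beta=\frac{\sum_{\gamma\preceq\alpha}\partial_\beta P_\gamma(A)B_\gamma}{\tau_\beta-\tau(w\zeta^{[\alpha]-[\beta]})},
\end{equation}
where $\partial_\beta=\partial/\partial X_\beta$. The first recursion goes up in $|\beta|$ and the second goes down. Set $C_\alpha=\sum_{\beta\preceq\alpha}A_\beta B_\beta$.

Given $e$ and $m\in\mathbf M$ with $\tau_m\notin\{0,4\}$, let $\zeta_m$ be the root of $\tau(\zeta_m)=\tau_m$ which lies in $(-1,1)$ or on the upper unit semicircle. From now on $\zeta_j=\zeta_{\mathbf e_j}$ and $\zeta=(\zeta_1,\dots,\zeta_N)$.

\begin{lemma}\label{lem:good}
The finitely supported potentials with the following properties are dense in $\mathcal O_N$.
\begin{itemize}
\item[\rm(a)] $1,e_1,\dots,e_N$ are rationally independent.
\item[\rm(b)] The numbers $\zeta_m$, $m\in\mathbf M$, are multiplicatively independent.
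\item[\rm(c)] $C_\alpha(\zeta,\zeta_{m(\alpha)}^{\pm1})\ne0$ for every admissible $\alpha$ with $\tau_\alpha\in(0,4)$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that (a)--(c) hold for almost every $e$. This is clear for (a).

For (b), consider a finite product $\prod\zeta_m^{k_m}$ with nonzero integer exponents. It is real analytic in $e$ off finitely many hyperplanes, so it suffices to show that it is not constant on any ball.
Suppose it is, and take a point of the ball where the $\tau_m$ are distinct.
The logarithmic derivative along $e+s(1,\dots,1)$ gives
\[
\sum_m\pm k_m\big((\tau_m+s)(\tau_m+s-4)\big)^{-1/2}=0
\]
for small real $s$, and by continuation for $\Im s>0$.
Let $\tau_m$ be the largest frequency that occurs. As $s\to-\tau_m$ exactly one term is unbounded, a contradiction.

Under (b) the denominators in \eqref{AB} do not vanish at the points in (c).
On the hypersurface $\tau(w)=\tau_\alpha$ we have $w+w^{-1}=2-\tau_\alpha$.
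After multiplication by powers of the denominators, $C_\alpha$ is therefore equal on this hypersurface to $R_0(\zeta)+wR_1(\zeta)$, with real Laurent polynomials $R_0,R_1$.
In (c), $\zeta$ is real and $w$ is not, so $C_\alpha=0$ forces $R_0(\zeta)=R_1(\zeta)=0$.
It remains to see that $R_0$ and $R_1$ are not both identically zero.

The point $\zeta_1=\dots=\zeta_N=w=1/2$ lies on the hypersurface. There every denominator is $\tau(1/2)-\tau(2^{-k})$ with $k>1$, which is positive.
An admissible monomial of degree greater than $1$ is the product of an admissible monomial and $p$ factors $z_i\bar z_j$. So by induction
\[
\varsigma^{(|\beta|-1)/2p}A_\beta>0,\qquad\varsigma^{(|\alpha|-|\beta|)/2p}B_\beta\ge0 .
\]
Since $B_\alpha=1$, we get $C_\alpha\ne0$ at this point. This proves (c) almost everywhere.

Now take a finitely supported $V\in\mathcal O_N$. For large $n$ we have $\phi_j(n)=g_j\zeta_j^n$ with $g_j\ne0$.
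Increasing one such $V(n)$ increases every $e_j$ strictly, so we may assume that $e_i+e_j\ne4$ for all $i\neq j$.
Then the $\zeta_j^2$ are distinct, and the matrix $\partial e_j/\partial V(n)=g_j^2\zeta_j^{2n}$ is invertible when $n$ runs over $N$ consecutive large sites.
Small changes of $V$ at these sites make $e$ fill an open set, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $V_0$ be as in Lemma \ref{lem:good}, and let $\tau_m\in(0,4)$. Then $V\mapsto\Gamma_m$ is a submersion at $V_0$, with values in the space of $\R^2$-valued homogeneous polynomials of degree $\kappa_m$.
\end{lemma}

\begin{proof}
Write $u\cdot v=\sum_nu(n)v(n)$. Fix an admissible $\alpha$ with $m(\alpha)=m$, and $w\in\{\zeta_m,\zeta_m^{-1}\}$.
At $V=V_0$, let $\psi_\alpha$ be the bounded solution of $H\psi=\tau_m\psi$ which equals $w^n$ for large $n$.
For $\beta\prec\alpha$, in decreasing order of $|\beta|$, put
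\[
h_\beta=-\sum_{\gamma\preceq\alpha}\partial_\beta P_\gamma(\phi)\psi_\gamma\in l_e^a
\]
and define a bounded sequence $\psi_\beta$ as follows.
If $\tau_\beta\notin[0,4]$, let $\psi_\beta=S_{\tau_\beta}h_\beta$. Otherwise let $\psi_\beta$ solve $(H-\tau_\beta)\psi_\beta=h_\beta$ with $\psi_\beta(0)=\psi_\beta(1)=0$.

Let a prime denote $\partial/\partial V(n)$ at $V_0$. From \eqref{rec},
\[
\Gamma_\beta'=(H-\tau_\beta)\phi_\beta'+\sum_\gamma\partial_\gamma P_\beta(\phi)\phi_\gamma'+(\delta_n-\tau_\beta')\phi_\beta .
\]
Pair this with $\psi_\beta$ and sum over $\beta\preceq\alpha$. On the left only $\beta=\alpha$ contributes.
On the right the terms containing $\phi'_\beta$ cancel by the definition of $\psi_\beta$; for $|\beta|=1$ we also use $\phi_j\cdot\phi_j'=0$.
Since $\tau_\beta'=\sum_jm(\beta)_j\phi_j(n)^2$, we obtain
\begin{equation}\label{grad}
\psi_\alpha\cdot\frac{\partial\Gamma_\alpha}{\partial V(n)}=\sum_{\beta\preceq\alpha}\psi_\beta(n)\phi_\beta(n)-\sum_jc_j\phi_j(n)^2,
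\end{equation}
with constants $c_j$ independent of $n$.

We evaluate the right side for large $n$, where $H=-\Delta$. There a source $-x^n$ with $x\ne\zeta_{m(\beta)}^{\pm1}$ for the operator $H-\tau_\beta$ produces the term $x^n/(\tau_\beta-\tau(x))$.
By induction, $\phi_\beta(n)$ is a finite linear combination of powers $x^n$ whose bases $x$ are products of real numbers $\zeta_l$, $l\in\mathbf M$.
The same holds for $\psi_\beta$ with $|\beta|>1$, except that a base may contain one unimodular factor, which is $w$ or $\zeta_l^{\pm1}$ with $l\ne m$.
Indeed, each base in a source has at least $2p$ real factors, so by (b) it differs from $\zeta_{m(\beta)}^{\pm1}$. The homogeneous solutions add only the base $\zeta_{m(\beta)}$ if it is real, and $\zeta_{m(\beta)}^{\pm1}$ to $\psi_\beta$ otherwise; note that $m(\beta)\neq m$ for $\beta\prec\alpha$.
For $|\beta|=1$, $\psi_\beta$ may contain in addition a term $n\zeta_j^n$, which enters no other $\psi_\gamma$.

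By (b), the only base in $\phi_\beta$ built from $\zeta_1,\dots,\zeta_N$ alone is $\zeta^{[\beta]}$.
The only base in $\psi_\beta$ of the form $\zeta_m^{\pm1}\zeta^k$, with $k$ a multi-index, is $w\zeta^{[\alpha]-[\beta]}$.
By \eqref{AB}, their coefficients are $g^{[\beta]}A_\beta$ and $g^{[\alpha]-[\beta]}B_\beta$.
So the right side of \eqref{grad} contains exactly one base of the form $\zeta_m^{\pm1}\zeta^k$, namely $w\zeta^{[\alpha]}$, with the nonzero coefficient $g^{[\alpha]}C_\alpha(\zeta,w)$.

Different choices of $(\alpha,w)$ give different bases $w\zeta^{[\alpha]}$. Hence the corresponding sequences \eqref{grad} are linearly independent.
They are linear combinations of the gradients of the coefficients $\Gamma_\alpha(0),\Gamma_\alpha(1)$, and are equally many. So these gradients are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $V_0$ be as in Lemma \ref{lem:good}. For each resonant pair choose $m$ supported in it with $\tau_m\in(0,4)$.
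For each triple $i<j<l$ choose positive integers $k_1,k_2$ such that
\[
m=\mathbf e_j+pk_1(\mathbf e_j-\mathbf e_i)+pk_2(\mathbf e_j-\mathbf e_l)
\]
has $\tau_m\in(0,4)$. This is possible because $e_j-e_i$ and $e_j-e_l$ have opposite signs and irrational ratio. This $m$ has $\kappa_m=0$.
Take $K$ larger than all the numbers $|m|+2\kappa_m$. Then (N$_K$) holds near $V_0$.

For each chosen $m$, the polynomials $\Gamma_m$ allowed by (F$_K$) form an open dense set.
If $\kappa_m=0$ they are the nonzero constants. If $\kappa_m>0$ they include all those whose two components, restricted to the two variables of the pair, have nonzero resultant.
By Lemma \ref{lem:sub}, the map $V\mapsto\Gamma_m$ is open near $V_0$, so the preimage of this set is open and dense near $V_0$.
Intersecting finitely many such sets, we see that $V_0$ lies in the closure of $\mathcal G_p$.
\end{proof}

\section{Proof of Theorem \ref{thm:4}}\label{sec:tw}

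The notation of this section is independent of Sections \ref{sec:exist}--\ref{sec:gen}.
For functions on $\R$ we write
\[
D=-\im\partial_x,\quad\hat h(\xi)=\int e^{-\im\xi x}h\,dx,\quad\langle g,h\rangle=\Re\int\bar gh\,dx,\quad h^*(x)=\overline{h(-x)} .
\]
We call $h$ \emph{symmetric} if $h=h^*$; then $\hat h$ is real.
Let $f_0(u)=|u|^{2p}u$ and let $f_0'$ be its real differential. As $p\geq1$, $f_0$ is $C^2$, and on bounded sets its derivatives of order $j\le2$ are $O(|u|^{3-j})$.

When $V=0$, the map $u\mapsto(-1)^ne^{-4\im t}\bar u$ reverses the sign $\varsigma$. So we look for travelling waves with $\varsigma=-1$.
Fix $\nu$ with $\max(0,p-2)<\nu<1$. For small $\lambda>0$ put
\begin{gather*}
\gamma=\lambda^\nu,\qquad c=2\cos\gamma\,\frac{\sinh\lambda}\lambda,\qquad\mu=2-2\sin\gamma\cosh\lambda,\\
\ell(\xi)=2\cos\gamma\sin\xi-c\xi+2\sin\gamma\,(\cosh\lambda-\cos\xi),\qquad L(\xi)=\frac{\ell(\lambda\xi)}{\ell(0)} .
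\end{gather*}
Then $\ell(\pm\im\lambda)=0$ and $\ell(0)=\gamma\lambda^2(1+o(1))$. Here and below, limits refer to $\lambda\to0$ and are uniform in the other parameters.
Substitution shows that
\begin{equation}\label{S}
S(t,n)=\ell(0)^{1/2p}e^{\im((\pi/2-\gamma)n-\mu t)}\varphi(\lambda(n-ct))
\end{equation}
solves $\im S_t=-\Delta S-f_0(S)$ whenever
\begin{equation}\label{tw}
L(D)\varphi=f_0(\varphi).
\end{equation}
The limit of \eqref{tw} is $Q-Q''=Q^{2p+1}$, with solution $Q(x)=((p+1)\cosh^{-2}(px))^{1/2p}$.
The decaying solutions of $\mathcal Lw:=w-w''-f_0'(Q)w=0$ are the real linear combinations of $\im Q$ and $Q'$.

\begin{proposition}\label{prop:tw}
Along some sequence $\lambda\to0$ there are $y\ge0$ and $C^1$ solutions of \eqref{tw} such that $|\varphi(x)|\lesssim e^{-||x|-y|/2}$ uniformly in $\lambda$, and $|\varphi(\cdot+y)|\to Q$ locally uniformly.
\end{proposition}

We first describe a fundamental solution of $L(D)$.

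\begin{lemma}\label{lem:G}
We have $L(D)G=\delta$ for $G=G_0+G_1+G_2$, where the $G_j$ are symmetric,
\[
G_0(x)=\kappa e^{-x}\ \ (x>0),\qquad G_1(x)=\frac{\im r}2\sgn(x)e^{\im kx},\qquad\int e^{4|x|}|G_2|\,dx\lesssim\lambda^2 .
\]
Here $k,r$ are real, $k\to\infty$, $kr\to-1$ and $\kappa\to1/2$. These numbers, and $G_2$ in the displayed norm, depend continuously on $\lambda$.
\end{lemma}

\begin{proof}
Choose $d>0$ so that the only zero of $\ell_*(\xi)=2(\sin\xi-\xi)$ in the strip $|\Im\xi|\le 2d$ is the triple zero at $0$.
In the strip $|\ell-\ell_*|=o(1)(1+|\xi|)$. So $|\ell|\gtrsim1+|\xi|$ there for $|\xi|\ge d/2$, and $\ell$ has exactly three zeros in the strip, all tending to $0$.
Two are $\pm\im\lambda$, and the third, $\xi_1$, is real because $\ell$ is real on $\R$.
Write $\ell=(\xi^2+\lambda^2)(\xi_1-\xi)q(\xi)$. Then $q\to-\ell_*/\xi^3$ uniformly near $0$, so $q(0)\to1/3$ and $\xi_1=3\gamma(1+o(1))$.
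With $k=\xi_1/\lambda\to\infty$,
\[
L(\xi)=(\xi^2+1)(1-\xi/k)\,q(\lambda\xi)/q(0).
\]
Put $\kappa=\im/L'(\im)$ and $r=1/L'(k)$. They have the stated limits, and $\hat G_0+\hat G_1$ is the sum of the principal parts of $1/L$ at $\pm\im$ and $k$, with a principal value at $k$.

Let $R$ be $1/\ell$ minus its three principal parts. It is holomorphic in the strip.
For $|\xi|\geq d$, the sum of the principal parts is the Cauchy integral of $1/\ell$ over the circle of radius $d/2$.
Together with the maximum principle, this gives $|R(\xi)|\lesssim(1+|\xi|)^{-1}$ in the strip, uniformly in $\lambda$.
By Plancherel's theorem, its inverse Fourier transform satisfies $\|e^{d|x|}\check R\|_{L^2}\lesssim1$.
So $G_2(x)=\ell(0)\lambda^{-1}\check R(x/\lambda)$ has the required bound, and $L\hat G=1$. Continuity follows by dominated convergence.
\end{proof}

Fix a real continuous odd function $\sigma$ with $\sigma(x)=1$ for $x\ge1$. We remove the oscillatory tails of $G*h$ by setting
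\begin{align}
Th&=G*h-\frac{\im r}2\hat h(k)\sigma(x)e^{\im kx}\nonumber\\
&=(G_0+G_2)*h+\frac{\im r}2\int\big(\sgn(x-x')-\sigma(x)\big)e^{\im k(x-x')}h(x')\,dx' .\label{T}
\end{align}
For $|x|\ge1$, only $|x'|\ge|x|$ contributes to the last integral. The operator $T$ preserves symmetry.

Let $X$ be the space of continuous symmetric functions with norm $\sup e^{3|x|/4}|h|$.
By \eqref{T}, $T$ is continuous in $\lambda$ and tends to $T_0=(1-\partial_x^2)^{-1}$ in the operator norm of $X$.
The operator $1-T_0f_0'(Q)$ is a compact perturbation of the identity on $X$. It is injective, because $(\im Q)^*=-\im Q$ and $(Q')^*=-Q'$.
The implicit function theorem gives $\Phi\in X$, continuous in $\lambda$, with
\begin{equation}\label{one}
\Phi=Tf_0(\Phi),\qquad\|\Phi-Q\|_X\to0 .
\end{equation}
The real number $b=\widehat{f_0(\Phi)}(k)$ is continuous in $\lambda$, and tends to $0$ by the Riemann--Lebesgue lemma.

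If $b=0$, then $\Phi=G*f_0(\Phi)$ solves \eqref{tw}. It is $C^1$, because $\ell(\lambda D)$ is $-c\lambda D$ plus a combination of translations.
So Proposition \ref{prop:tw} holds with $y=0$ if $b$ vanishes along a sequence $\lambda\to0$.
\emph{We may therefore assume that $b\ne0$ for all small $\lambda$}, and we glue two copies of $\Phi$.

Take parameters $s\in[-1,1]$ and $\alpha\in[3\pi/8,5\pi/8]$, and set
\[
\epsilon=|b|,\qquad P_0=\int e^{-x}Q^{2p+1}dx,\qquad y=\log(P_0/\epsilon)+s,\qquad\vartheta=\alpha-ky .
\]
Thus $e^{-y}\sim\epsilon\to0$. For a function $g$ write $g_+=e^{\im\alpha}g(\cdot-y)$ and $[g]=g_++(g_+)^*$.
Fix a nonzero even $\chi\in C_c^\infty(\R)$ which is nonnegative and nonincreasing on $[0,\infty)$. Put
\[
Y_1=[\im\chi],\quad Y_2=[\chi'],\quad c_1=\int\chi Q^{2p+1}dx>0,\quad c_2=\int\chi'(Q^{2p+1})'dx>0 .
\]
Let $W(x)=\min(1,e^{-(|x|-y)/2})$, and let $X_y$ be the space of continuous symmetric functions with norm $\|w\|_y=\sup|w|/W$.
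Put $\|h\|_*=\|h\|_y+\|h\|_{L^1}$. By \eqref{T},
\begin{equation}\label{Tb}
\|Th\|_y\lesssim\|h\|_*,\qquad\|(T-T_0)h\|_y=o(1)\|h\|_* .
\end{equation}

\begin{lemma}\label{lem:glue}
For small $\lambda$ there are $w\in X_y$ and $\beta\in\R^2$, continuous in $(\lambda,s,\alpha)$, with $\|w\|_y+|\beta|=o(\epsilon)$, such that $\varphi=[\Phi]+w$ and $h=f_0(\varphi)$ satisfy
\begin{equation}\label{two}
\varphi=Th+\beta_1Y_1+\beta_2Y_2,\qquad\|h-[f_0(\Phi)]\|_{L^1}=o(\epsilon).
\end{equation}
\end{lemma}

\begin{proof}
Since $|\Phi_+(\Phi_+)^*|\lesssim e^{-3y/2}$, we have $\|f_0([\Phi])-[f_0(\Phi)]\|_*\lesssim\epsilon^{3/2}$. By \eqref{one},
\[
T[f_0(\Phi)]-[\Phi]=\frac{\im rb}2e^{\im kx}\big(e^{\im\vartheta}\sigma(x-y)+e^{-\im\vartheta}\sigma(x+y)-2\sigma(x)\cos\vartheta\big).
\]
This is $O(|r|\epsilon)$ and vanishes for $|x|\ge y+1$. Hence $\|Tf_0([\Phi])-[\Phi]\|_y=o(\epsilon)$.

Consider, on $X_y\times\R^2$, the operator
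\[
\mathcal A(w,\beta)=\big(w-Tf_0'([\Phi])w-\beta_1Y_1-\beta_2Y_2,\ \langle w,Y_1\rangle,\ \langle w,Y_2\rangle\big).
\]
It is a compact perturbation of the identity. We claim that it is bounded below uniformly for small $\lambda$.
If not, there is a sequence with $\lambda\to0$, $\|w\|_y+|\beta|=1$ and $\mathcal A(w,\beta)\to0$.
As $\|f_0'([\Phi])w\|_*\lesssim1$, we may replace $T$ by $T_0$ by \eqref{Tb}.
Along a subsequence, $\beta\to\tilde\beta$ and $e^{-\im\alpha}w(\cdot+y)$ converges locally uniformly to a bounded $\tilde w$ with
\[
\tilde w=T_0f_0'(Q)\tilde w+\im\tilde\beta_1\chi+\tilde\beta_2\chi',\qquad\langle\tilde w,\im\chi\rangle=\langle\tilde w,\chi'\rangle=0 .
\]
Then $\tilde w$ decays exponentially and $\mathcal L\tilde w=(1-\partial_x^2)(\im\tilde\beta_1\chi+\tilde\beta_2\chi')$.
Pairing with $\im Q$ and $Q'$ gives $c_1\tilde\beta_1=c_2\tilde\beta_2=0$.
So $\tilde w$ is a combination of $\im Q$ and $Q'$, and the orthogonality conditions give $\tilde w=0$.
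It follows that $\|f_0'([\Phi])w\|_*\to0$, and then $\|w\|_y\to0$. This contradiction proves the claim, so $\mathcal A^{-1}$ is uniformly bounded.

On the ball $\|w\|_y\le\epsilon$, the map $w\mapsto f_0([\Phi]+w)-f_0([\Phi])-f_0'([\Phi])w$ has Lipschitz constant $O(y\epsilon)=o(1)$ from $\|\cdot\|_y$ to $\|\cdot\|_*$.
The contraction principle now solves the first equation of \eqref{two}, with $\langle w,Y_j\rangle=0$ and $\|w\|_y+|\beta|=o(\epsilon)$. The same estimates give the second statement of \eqref{two}.
The spaces $X_y$ coincide, with locally uniformly equivalent norms, and the data are continuous in the parameters. Hence so is the solution.
\end{proof}

By \eqref{two},
\begin{equation}\label{E0}
\hat h(k)=2b(\cos\vartheta+\varepsilon_0),
\end{equation}
where $\varepsilon_0=o(1)$ is a continuous real function of $(\lambda,s,\alpha)$.
We want $\hat h(k)=\beta_1=\beta_2=0$. The multipliers are computed from the gauge and translation invariance of \eqref{tw}.

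\begin{lemma}\label{lem:beta}
Define continuous functions $\varepsilon_1,\varepsilon_2$ of the parameters by
\[
2c_1\epsilon^{-2}\beta_1=e^{-2s}\sin2\alpha+\varepsilon_1,\qquad-2c_2\epsilon^{-2}\beta_2=e^{-2s}\cos2\alpha+1+\varepsilon_2 .
\]
Then $\varepsilon_1,\varepsilon_2=o(1)$ on the set where $\hat h(k)=0$.
\end{lemma}

\begin{proof}
On this set $\varphi=G*h+\sum\beta_jY_j$, so $\ell(\lambda D)(\varphi-\sum\beta_jY_j)=\ell(0)h$.
Solving for the derivative, we get $\varphi\in C^1$ and $|\varphi'|\lesssim\lambda^{-1}W$.
Choose a smooth $\theta:\R\to[0,1]$ with $\theta=1$ on $[1,\infty)$ and $\theta(x)+\theta(-x)=1$. Let $g=\theta h$, so that $h=g+g^*$.
The function $g$ is supported in $[-1,\infty)$, and there
\begin{equation}\label{g}
|\varphi|\lesssim e^{-3|x-y|/4}+\epsilon,\qquad|g|\lesssim e^{-9|x-y|/4}+\epsilon^3\lesssim\epsilon^{9/4}e^{9x/4}.
\end{equation}
Put $P=\int e^{-x}g\,dx$ and $Z=\hat g(k)$.
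We have $e^{-\im\alpha}g(\cdot+y)\to Q^{2p+1}$ locally uniformly, so \eqref{g} gives $e^yP=e^{\im\alpha}P_0+o(1)$.
By \eqref{two}, $Z=be^{\im\vartheta}+o(\epsilon)$. Also $2\Re Z=\hat h(k)=0$. Thus
\begin{equation}\label{PZ}
P^2=\epsilon^2(e^{-2s+2\im\alpha}+o(1)),\qquad Z^2=-\epsilon^2(1+o(1)).
\end{equation}

The form of $f_0$ and \eqref{g} give
\begin{equation}\label{cons}
\langle g,\im\varphi\rangle=0,\qquad\langle g,\varphi'\rangle=-\frac1{2p+2}\int\theta'|\varphi|^{2p+2}dx=O(\epsilon^3).
\end{equation}
We substitute $\varphi=G*g+G*g^*+\sum\beta_jY_j$. Since $G=G^*$, the first term contributes nothing:
$\langle g,\im G*g\rangle=\langle g,(G*g)'\rangle=0$.
For the second term we claim that
\begin{align}
\int\bar g\,(G*g^*)\,dx&=\kappa\bar P^2+\frac{\im r}2\bar Z^2+o(\epsilon^2),\label{x1}\\
\int\bar g\,(G*g^*)'\,dx&=-\kappa\bar P^2-\frac{kr}2\bar Z^2+o(\epsilon^2).\label{x2}
\end{align}
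The left sides are $\iint\bar g(x)\bar g(x')G^{(j)}(x+x')\,dx\,dx'$ for $j=0,1$.
Replacing $G$ by $G^+(t)=\kappa e^{-t}+\frac{\im r}2e^{\im kt}$, $t\in\R$, gives exactly the main terms.
The difference $G_0+G_1-G^+$ vanishes for $t>0$, and is uniformly bounded, with uniformly bounded variation, on $[-2,1]$.
It only involves $|x|,|x'|\le1$, so by \eqref{g} it contributes $O(\epsilon^{9/2})$.
For $G_2$ we put the derivative on $g(x')$. Since $|g|+|g'|\lesssim\lambda^{-1}$, its contribution is at most a constant times
\[
\lambda^{-1}\int_{-2}^\infty|G_2(t)|\int_{-1}^{t+1}\epsilon^{9/4}e^{9x/4}\,dx\,dt\lesssim\lambda\epsilon^{9/4}.
\]
This proves \eqref{x1} and \eqref{x2}.

Finally, $\langle g,\im Y_1\rangle\to-c_1$ and $\langle g,Y_2'\rangle\to-c_2$, while $\langle g,\im Y_2\rangle$ and $\langle g,Y_1'\rangle$ tend to $0$.
By \eqref{PZ} and Lemma \ref{lem:G}, the identities \eqref{cons} become
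\[
\left(\begin{pmatrix}c_1&0\\0&c_2\end{pmatrix}+o(1)\right)\beta=\frac{\epsilon^2}2\begin{pmatrix}e^{-2s}\sin2\alpha\\-e^{-2s}\cos2\alpha-1\end{pmatrix}+o(\epsilon^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tw}]
Take any $\lambda_2$ so small that for $\lambda\le\lambda_2$ we have $|\varepsilon_0|\le1/10$, and also $|\varepsilon_1|,|\varepsilon_2|\le1/10$ where $\hat h(k)=0$.
Let $\tilde\varepsilon_j$ be $\varepsilon_j$ truncated to $[-1/10,1/10]$.
Choose $\vartheta_*\in\pi/2+2\pi\Z$ such that $\vartheta>\vartheta_*+1$ at $\lambda=\lambda_2$ for all $s,\alpha$.
Since $ky\to\infty$, there is $\lambda_1<\lambda_2$ at which $\vartheta<\vartheta_*-1$ for all $s,\alpha$.
On the box $[\lambda_1,\lambda_2]\times[-1,1]\times[3\pi/8,5\pi/8]$ consider the continuous functions
\[
\vartheta-\vartheta_*-\arcsin\varepsilon_0,\qquad e^{-2s}\cos2\alpha+1+\tilde\varepsilon_2,\qquad e^{-2s}\sin2\alpha+\tilde\varepsilon_1 .
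\]
They take opposite signs on the two faces where $\lambda$, $s$ and $\alpha$, respectively, are extremal.
By the Poincar\'e--Miranda theorem they have a common zero.
There $\hat h(k)=0$ by \eqref{E0}. Hence $\tilde\varepsilon_j=\varepsilon_j$, and so $\beta=0$.
Thus $\varphi=G*f_0(\varphi)$ solves \eqref{tw}.
The remaining assertions follow from $\varphi=[\Phi]+w$ and $\|w\|_y\lesssim e^{-y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Let $S$ be given by \eqref{S} and Proposition \ref{prop:tw}, transformed as above if $\varsigma=1$.
After a change of $\mu$ and $\varphi$ it has the form required in (i). We have $c\to2$ and
\[
\|S(t)\|_{l^2}^2\sim\ell(0)^{1/p}\lambda^{-1}\sim\lambda^{(2+\nu)/p-1}\to0,
\]
because $2+\nu>p$. This proves (i).

For (ii), fix a small $\lambda$ in the sequence. Then $\|VS(t)\|_{l^2}\le C_\lambda e^{-\lambda t/2}$ for $t\geq0$, and $\|S(t)\|_{l^\infty}^{2p}\lesssim\lambda^2$.
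The function $u=S+v$ solves \eqref{dnls} if
\[
v(t)=\im\int_t^\infty e^{-\im(t-t')H}\big(VS+f(S+v)-f(S)\big)(t')\,dt' .
\]
On the unit ball of the norm $\sup_{t\ge t_0}e^{\lambda t/4}\|v(t)\|_{l^2}$, the right side has Lipschitz constant $\lesssim\lambda^{-1}(\lambda^2+e^{-p\lambda t_0/2})$. Its value at $v=0$ tends to $0$ as $t_0\to\infty$.
So it has a fixed point for large $t_0$. The solution extends to all times, and by conservation of mass $\|u(0)\|_{l^2}=\|S(0)\|_{l^2}$.
Since $\|u(t)-S(t)\|_{l^2}\to0$ and $c>1$, (ii) follows.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:S}}

As in \cite[Appendix A]{M1}, we use that $e^{a|n|}He^{-a|n|}=H+O(a)$ as operators on $l^2$.
If $\tau\notin\sigma(H)$, it follows that $H-\tau$ is invertible on $l_e^a$ for small $a$. For large $|\tau|$ the Neumann series gives the stated bound.

If $\tau=e_j$, the same argument applies to $H-e_j+(\cdot,\phi_j)\phi_j$, because $\phi_j$ decays exponentially.
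We let $\Pi_\tau h=(h,\phi_j)\phi_j$ and obtain $S_\tau h$ by applying the inverse of this operator to $h-\Pi_\tau h$.

Let $0<\tau<4$. Every solution of $Hv=\tau v$ is bounded, and no nonzero solution tends to $0$ at $+\infty$ or at $-\infty$.
By variation of constants there is a bounded real kernel $C(n,n')$ such that
\[
v_+(n)=\sum_{n'>n}C(n,n')h(n'),\qquad v_-(n)=-\sum_{n'<n}C(n,n')h(n')
\]
both solve $(H-\tau)v_\pm=h$.
Let $S_\tau h$ equal $v_+$ on $n\ge1$ and $v_-$ on $n\le0$. By Young's inequality $S_\tau$ is bounded on $l_e^a$, and $h-(H-\tau)S_\tau h$ is supported in $\{0,1\}$.
For uniqueness, suppose that $v\in l_e^a$ and that $(H-\tau)v$ is supported in $\{0,1\}$. On each of the sets $n\ge1$ and $n\le0$, $v$ agrees with a homogeneous solution which decays there. So $v=0$.

In all cases, uniqueness implies that the operators commute with conjugation. \qed

\section{Proof of Proposition \ref{prop:three}}

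Let $V=-5M\delta_1-(3M+s)\delta_2-M\delta_3$, with $M$ large and $|s|\le5$.
Since $V\le0$ has rank three and $\|-\Delta-2\|=2$, there are exactly three eigenvalues, and $|e_j-2-V(j)|\le2$.
With a suitable choice of signs, $\phi_j\to\delta_j$ in $l^2$ as $M\to\infty$.

A nonzero solution of $Hu=0$ or $Hu=4u$ which is bounded at $-\infty$ has $|u(0)|=|u(1)|$, and hence $|u(4)|\sim M|u(3)|\neq0$. It is therefore unbounded at $+\infty$, so $H$ is generic.

The number $e_1+e_3-2e_2$ has opposite signs at $s=\pm5$. Fix $s$ at which it vanishes, and let $\Omega=e_2-e_1=2M+O(1)$.
The frequencies $\tau_k=e_2+k\Omega$ equal $e_1,e_2,e_3$ for $k=-1,0,1$. For all other $k\in\Z$ they lie outside $\sigma(H)$, because $\tau_2=M+O(1)$.

We seek a solution
\[
u=\epsilon e^{-\im(e_2+\epsilon^6)t}U(-\Omega t),\qquad U(\theta)=\sum_{j=1}^3x_j\phi_je^{\im(j-2)\theta}+v(\theta),
\]
where $x\in\R^3$ and $v\in H^1(\T;l_e^a)$ has real Fourier coefficients.
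Equation \eqref{dnls} becomes $(H-\tau_k)U_k=\epsilon^6(U_k-f(U)_k)$ for $k\in\Z$. It is satisfied if
\[
v_k=\epsilon^6S_{\tau_k}(U_k-f(U)_k)\quad(k\in\Z),\qquad x_j=(f(U)_{j-2},\phi_j)\quad(j=1,2,3).
\]
At $\epsilon=0$ we have $v=0$, and the last three equations form a polynomial system for $x$.
As $M\to\infty$, its coefficients converge to those of the system $x_j=x_j^7$. So for a fixed large $M$ it has a nondegenerate solution near $(1,1,1)$.
The implicit function theorem, with $\epsilon^6$ as the parameter, continues this solution with an error $O(\epsilon^6)$ in $(x,v)$. \qed

\end{document}
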